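\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\W}{{\cal W}}
\newcommand{\F}{{\cal F}}
\newcommand{\V}{{\cal V}}
\newcommand{\Cl}{{\cal C}}
\newcommand{\Lad}{{\cal L}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ep}{\epsilon}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ {\bf #1}\medskip}

\begin{document}

\begin{center}
{\Large\bf Penrose Limit of $AdS_4\times X^7$ and the Splitting\\[2mm]
of Operators with Large $R$ Charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Kaluza--Klein spectrum of eleven-dimensional supergravity on
$AdS_4\times X^7$ at large $R$ charge and bounded $\Delta-R$, for every
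Sasaki--Einstein manifold $X^7$, regular or not, and for all $128+128$
polarizations. The primaries correspond one to one, with their flavor
representations, to holomorphic sections of a bundle of pp-wave Fock spaces.
This proves the expected ${\cal N}=8$ pattern of the limiting spectrum. We also
find the first correction, $\Delta=R+\ep+\W/8R+O(R^{-2})$, where $\ep$ is the
pp-wave energy and $\W$ is the Weyl tensor of $X^7$ acting on the oscillators.
We compute the distribution of the resulting splittings and show that they
vanish at order $1/R$ only for quotients of the round sphere. For $V_{5,2}$ the
$SO(5)$ content and the splitting of every level are given in closed form.
\end{abstract}

\section{Introduction}

Strings on the maximally supersymmetric pp-wave \cite{bfhp} describe operators
of large $R$ charge in ${\cal N}=4$ Yang--Mills theory \cite{bmn}. The same wave
is a Penrose limit of $AdS_5\times T^{1,1}$ and of other Sasaki--Einstein
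backgrounds \cite{ikm,go,zs}. This suggests that theories with little
supersymmetry have a sector governed by the maximal amount. The wave arises in a
rotating frame, and the large degeneracy of this sector was compared to that of
Landau levels in \cite{zs}.

In three dimensions the question was studied by Ahn for $Q^{1,1,1}$, $M^{1,1,1}$
\cite{ahn12} and $V_{5,2}$ \cite{ahn}. For $V_{5,2}$ he took the large $R$ limit
of the mass formulas for the five families of multiplets found in \cite{cddf},
and proposed that short and long ${\cal N}=2$ multiplets combine into
${\cal N}=8$ multiplets. The multiplicities needed to establish this were not
computed, and the method requires a homogeneous space. For a general
Sasaki--Einstein seven-manifold, Eager and Schmude \cite{es} expressed the short
multiplets through cohomology. The dimensions of the long multiplets remain
eigenvalues of operators that cannot be diagonalized explicitly. The recent
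comparisons of M2-brane theories with the BMN matrix model in \cite{klp,du}
concern orbifolds of $S^7$.

The closest mathematical work is that of Charles \cite{charles}; see also
\cite{ft,kord}. For high powers of a positive line bundle on a compact manifold,
he showed that a ladder operator identifies the $n$th Landau level with the
lowest level twisted by $\Sym^nT$. This gives the clusters of the scalar
Laplacian, and their dimensions, when $X^7$ is a circle bundle over a smooth
base. We use his ladder map.

In this paper we treat every smooth Sasaki--Einstein $X^7$, including the
irregular ones, which have no base. We include all fifteen Kaluza--Klein (KK)
towers, with their constraints. Theorem~\ref{main} gives the exact multiplicities
and the $1/R$ correction to the dimensions. Theorem~\ref{law} gives the
distribution of that correction. To our knowledge the general form of the
correction is new even for the scalar Laplacian on a circle bundle. We work in
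linearized supergravity, so on the gauge theory side $N\to\infty$ is taken first.

Section 2 recalls the Penrose limit and introduces the Fock bundle and the
operator $\W$. Section 3 states and proves the results and applies them to
$V_{5,2}$. Section 4 is a summary.

\section{Penrose Limit of $AdS_4\times X^7$}

Let $X=X^7$ be a compact connected Sasaki--Einstein manifold with ${\rm Ric}=6g$.
We assume that its two Killing spinors are globally defined, which is automatic
if $X$ is simply connected, and we take the supersymmetric orientation. Let $\xi$
be the Reeb field, $\eta$ its dual form and $H=\ker\eta$. The tensor
$J=\nabla\xi$ is a complex structure on $H$. We write $T$ for its $+i$
eigenbundle and $K=\Lambda^3T^*$. A field with $\Lie_\xi=i\ell$ has $R$ charge
\[
R=\ell/2 .
\]
Let $G$ be the connected automorphism group of the Sasaki structure, lifted to
the spinors.

The eleven-dimensional metric is
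\[
ds^2=L^2\left(-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\Omega_2^2\right)
+4L^2\left(\eta^2+ds_H^2\right).
\]
Near a Reeb orbit, transverse K\"ahler normal coordinates $z\in{\mathbb C}^3$
give $ds_H^2=|dz|^2+O(|z|^2)$ and
$\eta=d\psi+{\rm Im}(\bar z\cdot dz)+O(|z|^3)$. Put
\[
t=x^++x^-/L^2,\qquad 2\psi=x^+-x^-/L^2,\qquad \rho=r/L,\qquad z=w/2L .
\]
As in \cite{ikm,go,zs}, the limit $L\to\infty$ is
\begin{align*}
ds^2&=-4dx^+dx^-+d\vec r^{\,2}-r^2(dx^+)^2+|dw|^2
+{\rm Im}(\bar w\cdot dw)\,dx^+\\
&=-4dx^+dx^-+d\vec r^{\,2}+|d\tilde w|^2
-\left(r^2+\tfrac14|\tilde w|^2\right)(dx^+)^2,
\qquad \tilde w=e^{ix^+/2}w .
\end{align*}
This is the maximally supersymmetric wave. In the frame $\tilde w$, its
one-particle supergravity states are generated by three bosonic oscillators of
energy $1$, six of energy $\frac12$, and eight fermionic oscillators of energy
$\frac34$ in the $({\bf 2},{\bf 4})$ of $SO(3)\times SO(6)$ \cite{bmn,ky}.

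The generator $\Delta-R$ is the Hamiltonian in the frame $w$. It is obtained by
adding half of the $U(1)\subset U(3)$ charge $\sigma$, normalized by $\sigma=1$
on $T$. The six oscillators then split into three of energy $0$ and three of
energy $1$. The ${\bf 4}$ is the fiber of the half-spin bundle
\[
\Sigma=(T\otimes K^{1/2})\oplus K^{-1/2}
\]
of $H$, whose summands have $\sigma=-\frac12$ and $\frac32$. We set aside the
$\vec r$ oscillators, which create conformal descendants, and those of zero
energy, which move the orbit. The others are
\[
a\in T\ \ (\ep=1),\qquad
\theta\in{\mathbb C}^2\otimes T\otimes K^{1/2}\ \ (\ep=\tfrac12),\qquad
\chi\in{\mathbb C}^2\otimes K^{-1/2}\ \ (\ep=\tfrac32),
\]
where $\ep$ is the energy and ${\mathbb C}^2$ is the doublet of the rotation
group $SU(2)$. They generate the {\it Fock bundle} over $X$,
\begin{equation}\label{fock}
\F=\Sym\,T\otimes\Lambda({\mathbb C}^2\otimes\Sigma)=\bigoplus_\ep\F_\ep,\qquad
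\sum_\ep{\rm rank}(\F_\ep)\,x^\ep=\frac{(1+x^{1/2})^6(1+x^{3/2})^2}{(1-x)^3}.
\end{equation}

Bundles built from $T$ and $K^{1/2}$ carry the transverse Levi-Civita connection
$D$, for which $D_\xi=\Lie_\xi$. Let $Z_a$ be a unitary frame of $T$. A section
is {\it holomorphic} if all the $D_{\bar a}=D_{\bar Z_a}$ annihilate it. We write
$H^0(F)_\ell$ for the holomorphic sections of $F$ with charge $\ell$, and $\Pi$
for the orthogonal projection onto them. Holomorphic functions correspond to
chiral primaries.

The Penrose limit discards the Weyl tensor $W$ of $X$. This tensor is the
curvature of the Calabi--Yau cone at unit radius. It is therefore horizontal, of
type $(1,1)$ and traceless, and so is a symmetric element of
$su(3)\otimes su(3)$. The curvature of $D$ on $T$ is
\begin{equation}\label{curv}
F_{a\bar b}Z_c=2(\delta_{ab}Z_c+\delta_{cb}Z_a)+W_{a\bar bc\bar d}Z_d .
\end{equation}
On any bundle with an action of $su(3)$, define the Weitzenb\"ock endomorphism
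\begin{equation}\label{defW}
\W=\tfrac12\sum_{i,j}(e_i\wedge e_j)\,W(e_i,e_j),
\end{equation}
where $e_i$ is an orthonormal frame and $e_i\wedge e_j$ is the rotation generator
taking $e_i$ to $e_j$. It is Hermitian and commutes with $su(3)$-equivariant maps.
It vanishes on the representations ${\bf 1}$, ${\bf 3}$ and $\bar{\bf 3}$, since
$W$ has no Ricci part. On a product $T\otimes F$ the definition gives
\begin{equation}\label{cross}
(\W v)_{\bar b}=\W(v_{\bar b})+2\,W(Z_a,\bar Z_b)\,v_{\bar a},
\qquad v=Z_b\otimes v_{\bar b}.
\end{equation}

\section{Gauge Theory Spectrum}

\topic{Kaluza--Klein towers}

Our input from supergravity is the list of Freund--Rubin mass operators
\cite{dnp}. The $AdS_4$ fields come from eigenmodes on $X$ that are
divergence-free and traceless (or $\gamma$-traceless). Away from finitely many
low modes, their dimensions can all be written as
\begin{equation}\label{mass}
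\Delta=\frac{\omega-3}{2}+\frac{3f}{4},
\end{equation}
with $\omega>0$ and $f$ as in the following table. Here $\Delta_p$ and $\Delta_L$
are the Hodge and Lichnerowicz Laplacians, and $\gamma_i^2=-1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
mode on $X$ & definition of $\omega$ & $E$ & $(f,\ {\rm spin})$\\ \hline
function & $\omega^2=\Delta_0+9$ & ${\bf 1}$ & $(0,0),\ (4,2),\ (8,0)$\\
1-form & $\omega^2=\Delta_1+4$ & ${\bf 6}$ & $(2,1),\ (6,1)$\\
2-form & $\omega^2=\Delta_2+1$ & ${\bf 15}$ & $(4,1)$\\
symmetric tensor & $\omega^2=\Delta_L-3$ & ${\bf 20'}$ & $(4,0)$\\
3-form & $*d=\pm\omega$ & ${\bf 10}$ & $(2,0)$\\
 & & $\overline{\bf 10}$ & $(6,0)$\\
spinor & $\gamma^i\nabla_i=\pm\omega$ & ${\bf 4}$ & $(1,\frac12),\ (5,\frac32)$\\
 & & $\bar{\bf 4}$ & $(3,\frac32),\ (7,\frac12)$\\
vector-spinor & $\gamma^i\nabla_i=\pm\omega$ & ${\bf 20}$ & $(3,\frac12)$\\
 & & $\overline{\bf 20}$ & $(5,\frac12)$
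\end{tabular}
\end{center}

Each first-order operator has one row for each sign. Let $\V$ be the bundle in
which the mode takes values. The column $E$ lists, as a representation of
$Spin(6)$, the subbundle of $\V$ defined by two conditions. The contraction with
$\xi$ vanishes, and in the first-order rows $i*(\eta\wedge\cdot)$ or
$i\gamma(\xi)$ equals the sign of the eigenvalue.

The matching of chiralities with signs is pointwise and independent of $X$, so it
can be read from $S^7$ \cite{dnp}. There the Killing spinors have Dynkin label
$(0,0,0,1)$. The towers $(1,\frac12)$, $(2,0)$ and $(3,\frac12)$ have labels
$(k,0,1,0)$, $(k,0,2,0)$ and $(k,1,1,0)$, of the opposite chirality. The Killing
spinor with $R=1$ has $\sigma=-\frac32$. Hence ${\bf 4}=\Sigma$,
${\bf 10}=\Sym^2\Sigma$ and ${\bf 20}\subset H\otimes\Sigma$.

The decomposition of $\Lambda({\bf 2}\otimes{\bf 4})$ under $SU(2)\times SU(4)$
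has one term for each two-column Young diagram. Columns of lengths
$4\ge k\ge k'\ge0$ give degree $k+k'$ and spin $(k-k')/2$. These are exactly the
fifteen entries of the table:
\begin{equation}\label{cauchy}
\bigoplus_{\text{towers with given }f}({\rm spin})\otimes E
=\Lambda^f({\mathbb C}^2\otimes\Sigma).
\end{equation}

\begin{theorem}\label{main}
Fix $M\in\frac12{\mathbb Z}_{\ge0}$. There are constants $R_0$ and $C$ such that
the following holds for every $R\ge R_0$. Each conformal primary in the KK
spectrum with charge $R$ and $\Delta-R\le M+\frac14$ satisfies
$|\Delta-R-\ep|\le C/R$ for some level $\ep\in\{0,\frac12,\dots,M\}$. There is a
unitary $SU(2)\times G$-equivariant isomorphism
\[
\{\text{primaries of charge $R$ at level $\ep$}\}\ \cong\ H^0(\F_\ep)_{2R},
\]
which respects the decomposition into towers, and under which
\begin{equation}\label{result}
\Big\|\,\Delta-R-\ep-\frac{1}{8R}\,\Pi\,\W\,\Pi\,\Big\|\le\frac{C}{R^2}.
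\end{equation}
\end{theorem}

To prove this we regard each mode as a tensor or spinor on the cone, where all
the wave equations take one form. We then lower it to a holomorphic section.

\topic{Ladder operators}

A {\it cone bundle} is $({\mathbb C}e_0\oplus T_{\mathbb C}X)^{\otimes p}$,
possibly tensored with the spinor bundle of $X$, with the connection
\begin{equation}\label{coneconn}
D_i=\nabla_i+B_i,\qquad B_ie_0=e_i,\quad B_ie_j=-\delta_{ij}e_0,\qquad
B_i=\pm\tfrac12\gamma_i\ \text{ on spinors}.
\end{equation}
This is the Levi-Civita connection of the cone restricted to $X$, the two signs
giving the two chiralities \cite{bar}. Its curvature is $W$. Moreover
$D_\xi=\Lie_\xi+is$, where $is$ is the action of the complex structure of the
cone. The endomorphism $s$ is parallel, commutes with $\W$ and has integer
eigenvalues.

Let $F$ be the tensor product of an eigenbundle of $s$ with a bundle carrying the
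transverse connection. Either factor may be trivial. Consider sections with
$D_\xi=iq$, so that $q=\ell+s$. We write $D^mv$ for the $m$th horizontal
covariant derivative, using the transverse connection on derivative indices. It
has the same value of $q$, because the curvature is horizontal. Since the
curvature has type $(1,1)$ and $\eta([Z_a,\bar Z_b])=-2i\delta_{ab}$, the Ricci
identities are
\begin{equation}\label{ricci}
[D_{\bar a},D_{\bar b}]=0,\qquad [D_a,D_{\bar b}]=2q\,\delta_{ab}+F_{a\bar b}.
\end{equation}
Define
\[
Av=Z_b\otimes D_{\bar b}v,\qquad P=A^*A=-D_aD_{\bar a},\qquad
c_n=\big(n!\,(2q)^n\big)^{-1/2}.
\]
By (\ref{ricci}), $A^nv$ is a section of $\Sym^nT\otimes F$, and
\begin{equation}\label{PA}
(PAv)_{\bar b}=(APv)_{\bar b}-\big([D_a,D_{\bar b}]Av\big)_{\bar a}.
\end{equation}
The operator $2P-D_\xi^2$ is elliptic and commutes with $D_\xi$. Thus $P$ has
discrete spectrum at fixed $q$, whether or not the Reeb orbits close. Below,
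norms are $L^2$ norms, constants do not depend on the charge, and the letter $b$
denotes smooth bundle maps that do not depend on the charge.

\begin{lemma}\label{basic}
For large $q$ the following hold.

{\rm (i)} $\|D^mv\|\le C\sum_{j\le m}q^{(m-j)/2}\|A^jv\|$.

{\rm (ii)} If $\Pi$ projects onto $\ker A$, then
$\|(1-\Pi)v\|\le q^{-1/2}\|Av\|$ and $\|Av\|\le q^{-1/2}\|Pv\|$.

{\rm (iii)} Let $\phi$ be a section of $\Sym^nT\otimes F$ with $A\phi=0$ and
$\|\phi\|=1$. Then $u=c_n(A^*)^n\phi$ satisfies $\|u\|=1+O(q^{-1})$ and
$\|(P-2nq)u\|\le C$.
\end{lemma}

\noindent{\it Proof.} (i) Integration by parts and (\ref{ricci}) give
$\sum_a\|D_av\|^2=\|Av\|^2+(6q+O(1))\|v\|^2$, which is the case $m=1$. Apply this
to $D^mv$. By (\ref{ricci}), $AD^mv$ equals $D^mAv$, up to the order of indices,
plus terms $q\,bD^{m-1}v$ and $bD^iv$ with $i<m$. Induction on $m$ gives the
claim.

(ii) If $Pv=\lambda v$ with $\lambda>0$, then $Av\ne0$, and (\ref{PA}) gives
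$0\le\langle Av,PAv\rangle\le(\lambda-2q+C)\|Av\|^2$. So every nonzero eigenvalue
of $P$ is at least $q$. Both inequalities follow.

(iii) In $A(A^*)^n\phi$, move the barred derivative to the right until it
annihilates $\phi$. This gives
\[
A(A^*)^n\phi=2nq\,(A^*)^{n-1}\phi+\sum_{i<n}bD^i\phi ,
\]
and $\|D^i\phi\|=O(q^{i/2})$ by (i). Applying $A^*$ proves the second claim.
Pairing with $(A^*)^{n-1}\phi$ gives
$\|(A^*)^n\phi\|^2=2nq\|(A^*)^{n-1}\phi\|^2+O(q^{n-1})$. The first claim follows
by induction, with the free index absorbed into $F$. \qed

\medskip
The next identity is the source of the $1/R$ term. It is a Sasakian counterpart
of the fact that the standard Laplacian commutes with gradients up to derivatives
of the curvature \cite{sw}.

\begin{lemma}\label{ladder}
Let $F$ be an eigenbundle of $s$ in a cone bundle, and define
\[
\Lad_n=2P+\W+(q+2n+3)^2\qquad\text{on }\Sym^nT\otimes F .
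\]
For every section $u$ of $F$ with $D_\xi u=iqu$,
\begin{equation}\label{lad}
\Lad_nA^nu=A^n\Lad_0u+\sum_{i<n}b_{ni}A^iu .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Put $v=A^nu$ in (\ref{PA}). The tensor $Av$ is symmetric in
its $n+1$ indices. The first term of (\ref{curv}) contributes $8\,Av$ when it
acts on the contracted index, and $4\,Av$ on each of the other $n$ indices. The
Weyl tensor contributes nothing on the contracted index. By (\ref{cross}), its
action on the other indices and on $F$ contributes
$\frac12(\W-1\otimes\W)Av$. Hence
\[
(2P+\W)Av=A(2P+\W)v-(A\W)v-(4q+8n+16)Av .
\]
Since $4q+8n+16=(q+2n+5)^2-(q+2n+3)^2$, this says
$\Lad_{n+1}Av=A\Lad_nv-(A\W)v$. Induction and the Leibniz rule give
(\ref{lad}). \qed

\medskip
Now fix a row of the table and embed $\V$ in the cone bundle $\hat\V$ with the
same indices. For fermions, take the sign in (\ref{coneconn}) to be that of the
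Dirac eigenvalue. The bundle $E$ is preserved by $s$. On $E$ we have $s=\sigma$
for bosons. For fermions we have $s=\sigma-\frac12$, because
$\pm\frac12\gamma(\xi)=-\frac i2$ there.

\begin{lemma}\label{cone}
Put $\kappa=\omega$ for bosons and $\kappa=\omega-\frac12$ for fermions. The
components $u_s$ of a KK eigenmode in the eigenbundles of $s$ satisfy
$\Lad_0u_s=\kappa^2u_s$.
\end{lemma}

\noindent{\it Proof.} By (\ref{ricci}) and $\sum_aW(Z_a,\bar Z_a)=0$, the full
rough Laplacian of the connection (\ref{coneconn}) is $2P+6q+q^2$. Thus
\[
\Lad_0=\nabla^*\nabla-2B_i\nabla_i-B_iB_i+\W+9 .
\]
The curvature of $X$ is that of the unit sphere plus $W$. So the standard (Hodge
or Lichnerowicz) Laplacian is $\Delta_\V=\nabla^*\nabla+\W+c_\V$, where $c_\V$ is
the $so(7)$ Casimir. It equals $p(7-p)$ for $p$-forms, $14$ for traceless
symmetric tensors, $\frac{21}4$ for spinors and $\frac{49}4$ for
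$\gamma$-traceless vector-spinors.

Let the mode have $p$ vector indices. For bosons the constraints give
$B_i\nabla_iu=0$ and $-B_iB_iu=pu$. Hence $\Lad_0$ acts as $\Delta_p+(3-p)^2$ or
as $\Delta_L-3$, which is $\omega^2$. For fermions they give
$2B_i\nabla_iu=\omega u$ and $-B_iB_iu=(p+\frac74)u$. Also
$(\gamma^i\nabla_i)^2=\Delta_\V+\frac{21}4-6p$ for $p=0,1$ \cite{hs}. In both
cases $\Lad_0$ acts as $\omega^2-\omega+\frac14$. \qed

\topic{Proof of Theorem \ref{main}}

We work in one row of the table, with $\ell$ large and $\omega-\ell$ bounded
above.

\medskip
1) {\it Position of the clusters.} Let $u$ be an eigenmode with $u_s\ne0$. Put
$a_n=\|A^nu_s\|$ and $\mu_n=\kappa^2-(q+2n+3)^2$. Pairing (\ref{lad}) with
$A^nu_s$ gives
\[
|2a_{n+1}^2-\mu_na_n^2|\le C\,a_n\max_{i\le n}a_i .
\]
Suppose $a_0\le\dots\le a_n$, which is trivially true for $n=0$. Then
$\mu_n\ge-C$, and either $\mu_n\le C+2$ or $a_{n+1}\ge a_n$. Now $\mu_0=O(q)$,
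and $\mu_n$ decreases by at least $4q$ at each step. So $|\mu_n|\le C+2$ for some
$n$ in a bounded range. Therefore
\[
\omega=\ell+3+\nu+O(\ell^{-1}),\qquad
\nu=s+2n\ \text{ (bosons)},\qquad \nu=s+2n+\tfrac12\ \text{ (fermions)}.
\]
For large $\ell$, $\omega$ determines $\nu$. Let $\Cl_\nu$ be the span of the
eigenmodes with given $\nu$. On this space, $n$ is a function of $s$, and $u_s=0$
unless $n$ is a nonnegative integer. The number $\kappa_\nu=q+2n+3$ does not
depend on $s$. The operator $Y=\kappa^2-\kappa_\nu^2$ on $\Cl_\nu$ is bounded
uniformly in $\ell$.

\medskip
2) {\it Lowering.} Let $u\in\Cl_\nu$ be any unit vector. Equation (\ref{lad})
reads
\begin{equation}\label{star}
2PA^ju_s=\big[\kappa_\nu^2-(q+2j+3)^2\big]A^ju_s+A^j(Yu)_s-\W A^ju_s
+\sum_{i<j}b_{ji}A^iu_s .
\end{equation}
The bracket is $4q(n-j)+O(1)$, and it is zero for $j=n$. Pair with $A^ju_s$.
Induction on $j$ gives, for each fixed $j$ and uniformly in $u$,
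\begin{equation}\label{size}
\|A^ju_s\|=O(\ell^{j/2}),\qquad
\|A^{j+1}u_s\|^2=2q(n-j)\|A^ju_s\|^2+O(\ell^j).
\end{equation}
So the map $Uu=\bigoplus_sc_nA^nu_s$ satisfies $U^*U=1+O(\ell^{-1})$.

For $j=n$, (\ref{star}) gives $PUu=O(1)$. Lemma~\ref{basic}(ii), and
(\ref{star}) for $j=n-1$ when $n\ge1$, then give
\begin{equation}\label{two}
AUu=O(\ell^{-1/2}),\qquad
c_nA^{n-1}u_s=\frac1{2q}A^*(Uu)_s+O(\ell^{-3/2}).
\end{equation}
Now multiply (\ref{star}) for $j=n$ by $c_n$, pair it with $(Uu)_s$ and sum over
$s$. The left side is $2\|AUu\|^2=O(\ell^{-1})$. The terms with $i\le n-2$ are
$O(\ell^{-1})$ by (\ref{size}). By (\ref{two}), the term with $i=n-1$ is
\[
\frac1{2q}\big\langle A\big(b^*(Uu)_s\big),(Uu)_s\big\rangle+O(\ell^{-3/2})
=O(\ell^{-1}).
\]
We conclude that, in operator norm,
\begin{equation}\label{YU}
Y=U^*\W U+O(\ell^{-1}).
\end{equation}

\medskip
3) {\it Polarization.} Let $\varpi$ be the orthogonal projection of $\hat\V$ onto
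$E$. It commutes with $s$ and $\W$. In the divergence condition and in the
first-order equation, if there is one, separate the derivative along $\xi$. The
coefficients of $\ell$ are the maps whose common kernel in $\V$ is $E$. Hence
\[
\ell\,(1-\varpi)u=b\,Du+b'u+b''(\omega-\ell)u ,
\]
where $\omega-\ell$ is a bounded operator on $\Cl_\nu$. By (\ref{size}) and
Lemma~\ref{basic}(i), $D^mu=O(\ell^{m/2})$. Apply $c_nA^n$ to the $s$ component
of this equation. Since $[A^n,\varpi]$ has order at most $n-1$, we find
$(1-\varpi)Uu=O(\ell^{-1/2})$.

Let $E_\sigma$ be the part of $E$ with $U(1)$ charge $\sigma$. Then $\varpi Uu$
is a section of
\[
F_\nu=\bigoplus_{\sigma+2n=\nu}\Sym^nT\otimes E_\sigma .
\]
Let $A_E$ be the operator $A$ formed with the transverse connection on $E$. It
differs from the cone operator $A$ by a bundle map, so $A_E\varpi Uu=O(1)$ by
(\ref{two}). Let $\Pi$ project onto $H^0(F_\nu)_\ell$. We also have
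$A_E\W\Pi=O(1)$ by the Leibniz rule. Lemma~\ref{basic}(ii) now gives
\[
(1-\Pi)U=O(\ell^{-1/2}),\qquad (1-\Pi)\W\Pi=O(\ell^{-1/2}).
\]
These errors enter $U^*U$ and $U^*\W U$ only in products of two. So
$\Phi=\Pi U:\Cl_\nu\to H^0(F_\nu)_\ell$ satisfies
\begin{equation}\label{Phi}
\Phi^*\Phi=1+O(\ell^{-1}),\qquad Y=\Phi^*\W\Phi+O(\ell^{-1}).
\end{equation}
In particular $\Phi$ is injective, and $\Cl_\nu=0$ if $F_\nu=0$.

\medskip
4) {\it Every holomorphic section occurs.} Take a unit vector
$\phi=\bigoplus\phi_\sigma\in H^0(F_\nu)_\ell$, and define a section of $E$ by
$u_0=\sum_\sigma c_n(A_E^*)^n\phi_\sigma$. By Lemma~\ref{basic},
$\|u_0\|=1+O(\ell^{-1})$ and $Du_0=O(\ell^{1/2})$. In horizontal directions
$\nabla$ differs from the transverse connection by a bundle map, and
$\nabla_\xi=i(\ell+\sigma)$ on $E_\sigma$. By Lemma~\ref{basic}(iii),
$\nabla^*\nabla$ therefore acts on each summand of $u_0$ as
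$4n\ell+6\ell+(\ell+\sigma)^2$, with an error $O(\ell^{1/2})$. Using also the
definition of $E$, we get
\begin{equation}\label{quasi}
\big(\Delta_\V-(\ell+3+\nu)^2\big)u_0=O(\ell^{1/2}),\quad
{\rm div}\,u_0=O(\ell^{1/2}),\quad ({\cal D}\mp\ell)u_0=O(\ell^{1/2}),
\end{equation}
where ${\cal D}$ is the first-order operator of the row, if there is one.

Consider three orthogonal projections: onto the spectral window
$|\Delta_\V-(\ell+3+\nu)^2|\le\ell$, onto the required sign of ${\cal D}$, and
onto the constrained fields. They commute because $X$ is Einstein. (For
vector-spinors we let them act on all spinor-valued 1-forms; the Dirac operator
preserves the constrained ones \cite{hs}.) Their product projects onto $\Cl_\nu$.
By (\ref{quasi}), each of the first two changes $u_0$ by $O(\ell^{-1/2})$.

For the third, write $u_0=u_0'+{\rm div}^*v$ with ${\rm div}\,u_0'=0$ and $v$ of
charge $\ell$. Up to a constant, ${\rm div}^*$ is the conformal Killing operator,
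the twistor operator, or $d$. In the last case we take $v$ coclosed. In each case
ellipticity gives $\|\nabla v\|\le C(\|{\rm div}^*v\|+\|v\|)$. Also
$\|\nabla v\|\ge\|\nabla_\xi v\|\ge(\ell-C)\|v\|$. Hence
\[
\|{\rm div}^*v\|^2=\langle{\rm div}\,u_0,v\rangle
\le C\ell^{-1/2}\|{\rm div}^*v\| ,
\]
so the third projection also changes $u_0$ by $O(\ell^{-1/2})$.

Thus there is $u\in\Cl_\nu$ with $u=u_0+O(\ell^{-1/2})$. Since
$(A^*)^n-(A_E^*)^n$ has order at most $n-1$,
\[
\langle\phi,\Phi u\rangle=\sum_\sigma\langle c_n(A^*)^n\phi_\sigma,u\rangle
=\langle u_0,u\rangle+O(\ell^{-1/2})=1+O(\ell^{-1/2}).
\]
No unit vector is orthogonal to the image of $\Phi$, so $\Phi$ is onto.

\medskip
5) {\it Assembling the towers.} The map $\Phi(\Phi^*\Phi)^{-1/2}$ is unitary and
$G$-equivariant. By (\ref{Phi}) it takes $Y$ to $\Pi\W\Pi+O(\ell^{-1})$.
Expanding $\kappa=(\kappa_\nu^2+Y)^{1/2}$ and using (\ref{mass}), we obtain
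\[
\Delta=R+\frac\nu2+\frac{3f}4+\frac{\Pi\W\Pi}{8R}+O(R^{-2}).
\]
The constant $\frac\nu2+\frac{3f}4=n+\frac\sigma2+\frac{3f}4$ is the energy $\ep$
of section 2. By (\ref{cauchy}), the bundles $({\rm spin})\otimes F_\nu$ with
given $\ep$ add up to $\F_\ep$. \qed

\medskip
As a check, consider the states for which $\ep$ equals the third component of the
spin. They are generated by the three oscillators $\theta$ with spin up, so they
fill $H^0(\Lambda^k(T\otimes K^{1/2}))$ for $k=0,\dots,3$. These correspond to
the four families of holomorphic forms in the index of \cite{es}. The operator
$\W$ vanishes on them, as it must.

\topic{Degeneracy and splitting}

For a primary at level $\ep$ put $\delta=R\,(\Delta-R-\ep)$.

\begin{theorem}\label{law}
For every level $\ep$ and every continuous function $h$,
\begin{equation}\label{szego}
\lim_{\Lambda\to\infty}\frac1{\Lambda^4}
\sum_{\substack{\text{\rm primaries at level }\ep\\ R_0\le R\le\Lambda}}h(\delta)
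=\frac{2}{\pi^4}\int_X{\rm tr}_{\F_\ep}\,h(\W/8)\;d{\rm vol}.
\end{equation}
The same holds for each tower, with the corresponding summand of $\F_\ep$.
\end{theorem}

Taking $h=1$, the number of primaries at level $\ep$ per chiral primary tends to
${\rm rank}\,\F_\ep$. So, for every $X$, each chiral primary is asymptotically
accompanied by one full copy of the pp-wave spectrum (\ref{fock}).

\medskip
\noindent{\it Proof.} Write $\Pi_\ell$ for the projection at charge $\ell$. For
functions, the Weyl law of \cite[Theorem 13.1]{bg} and its local form
\cite[Corollary 1.2]{hhms}, applied to $-i\xi$, state that
\begin{equation}\label{weyl}
\lim_{\Lambda\to\infty}\Lambda^{-4}\sum_{2R_0\le\ell\le\Lambda}\Tr(\Pi_\ell\,b)
=\frac1{8\pi^4}\int_X\tr b\;d{\rm vol}
\end{equation}
for continuous $b$. We first extend this to endomorphisms $b$ of any bundle $F$
with the transverse connection.

On continuous endomorphisms of $F\oplus{\mathbb C}$ define the states
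\[
\tau_t(b)=\frac{\sum_{\ell\ge2R_0}e^{-t\ell}\,\Tr(\Pi_\ell\,b)}
{\sum_{\ell\ge2R_0}e^{-t\ell}\,\Tr\Pi_\ell}.
\]
The sums converge, because holomorphic sections are eigensections of the elliptic
operator $2P-D_\xi^2$ with eigenvalue $\ell^2$. The denominator diverges as
$t\to0$.

Let $b$ and $b'$ be smooth, with Reeb charges $c$ and $c'$. If $c+c'\ne0$, then
$\tau_t(bb')=\tau_t(b'b)=0$. If $c'=-c$, Lemma~\ref{basic}(ii) gives
\begin{equation}\label{prod}
\Pi_\ell\,bb'\,\Pi_\ell=\Pi_\ell\,b\,\Pi_{\ell-c}\,b'\,\Pi_\ell+O(\ell^{-1/2}).
\end{equation}
Cyclicity of the trace then gives $\tau_t(bb')-e^{-tc}\tau_t(b'b)\to0$ as
$t\to0$. The Reeb flow has compact closure, so endomorphisms of definite charge
span a dense subspace. Every limit point of $\tau_t$ therefore vanishes on
commutators. By a partition of unity, every traceless endomorphism is a finite
sum of commutators. So the limit point has the form $\int\tr b\,d\mu$ for a
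measure $\mu$ of mass $1/(1+{\rm rank}\,F)$.

Now take $b$ supported on the summand ${\mathbb C}$. The scalar case shows that
$\mu$ is proportional to the volume, and it fixes the growth of the denominator.
It follows that
\[
t^4\sum_\ell e^{-t\ell}\,\Tr(\Pi_\ell\,b)\longrightarrow
\frac3{\pi^4}\int_X\tr b\;d{\rm vol}
\]
for all $b$. Karamata's Tauberian theorem gives (\ref{weyl}) for $b\ge0$, and
hence for all $b$.

By (\ref{prod}), $(\Pi_\ell\W\Pi_\ell)^m=\Pi_\ell\W^m\Pi_\ell+O(\ell^{-1/2})$.
Together with (\ref{result}), (\ref{weyl}) and $\ell=2R$, this proves
(\ref{szego}) for polynomials. The values $\delta$ are bounded, so uniform
approximation gives the general case. \qed

\begin{corollary}\label{rigid}
Consider the scalars with $f=0$ at level $\ep=2$. The limiting distribution of
$\delta$ has mean zero and variance
\begin{equation}\label{var}
\langle\delta^2\rangle=\frac1{384\,{\rm vol}(X)}
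\int_XW_{ijkl}W^{ijkl}\,d{\rm vol}.
\end{equation}
Consequently $\Delta-R-\ep=o(1/R)$ holds on all levels if and only if $X$ is a
quotient of the round $S^7$. If $X$ is regular, with base a Fano threefold of
degree $d=\int c_1^3$, then
\[
\langle\delta^2\rangle=\frac{3\,(64-d)}{d}.
\]
\end{corollary}

\noindent{\it Proof.} The bundle is $\Sym^2T$, of rank six. By (\ref{cross}),
$(\W v)^{bd}=2W_{a\bar bc\bar d}v^{ac}$. So $\tr\W=0$ and
$\tr\W^2=4\sum|W_{a\bar bc\bar d}|^2=W_{ijkl}W^{ijkl}$, which proves (\ref{var}).
The variance vanishes exactly when $W=0$, that is, when $X$ has constant
curvature. In that case (\ref{result}) gives $\Delta-R-\ep=O(R^{-2})$.

For the last claim, use norms in a unitary frame on the base. By (\ref{curv}),
the scalar curvature is $24$, $|{\rm Ric}|^2=192$ and
$|{\rm Riem}|^2=96+\frac14W_{ijkl}W^{ijkl}$. The Chern--Weil densities of $c_1^3$
and $c_1^3-2c_1c_2$ are the same constant multiple of $24^2-|{\rm Ric}|^2$ and of
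$|{\rm Ric}|^2-|{\rm Riem}|^2$. Since $\int c_1c_2=24$ on a Fano threefold, their
ratio gives $1-48/d=(1-\langle\delta^2\rangle)/4$. \qed

\medskip
The variance is $1$ for $Q^{1,1,1}$, where $d=48$. It is $\frac59$ for
$M^{1,1,1}$ and $V_{5,2}$, where $d=54$.

\topic{Operators for $V_{5,2}$}

Here the base is the quadric $SO(5)/(SO(3)\times SO(2))$, and the coordinates of
the cone have $R=\frac23$. Put $Q=3R/2$, and label representations of $SO(5)$ by
the row lengths of their Young diagrams.

Decompose the fiber of $\F_\ep$ under $U(3)$ and then under $SO(3)\times U(1)$.
Consider a summand with $SU(3)$ Dynkin labels $(k,k')$, $SO(3)$ spin $j$ and
total $U(1)$ charge $\tau$. The oscillators $a,\theta,\chi$ contribute
$1,-\frac12,\frac32$ to $\tau$. Sections of charge $R$ exist when $Q+\tau$ is an
integer, and they are sections of an irreducible homogeneous bundle on the
quadric. By the Borel--Weil theorem, for large $R$ the holomorphic ones form
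exactly one copy of
\begin{equation}\label{rep}
[\,Q+\tau,\ j\,].
\end{equation}

The Gauss equation gives the curvature of the quadric, normalized to
${\rm Ric}=8$, as
$\frac83(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}-\delta_{ac}\delta_{bd})$.
Therefore
\[
W_{a\bar bc\bar d}=\tfrac23(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})
-\tfrac83\,\delta_{ac}\delta_{bd}.
\]
This is an $SO(3)$-invariant quadratic form on $su(3)={\bf 3}\oplus{\bf 5}$, so
$\W$ is a linear combination of the Casimirs of $so(3)$ and $su(3)$. It vanishes
on $T$ and equals $-\frac{40}3$ on the singlet in $\Sym^2T$. These two values fix
the coefficients, and Theorem~\ref{main} gives the dimension of (\ref{rep}):
\begin{equation}\label{stiefel}
\Delta=R+\ep+\frac{2j(j+1)-(k^2+kk'+k'^2+3k+3k')}{6R}+O(R^{-2}).
\end{equation}
The complete list of conformal primaries in the first four levels is as follows.
\begin{center}
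\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccll}
$\ep$ & oscillators & spin & $SU(3)$ & $SO(5)$ & $\lim\delta$\\ \hline
$0$ & $1$ & $0$ & ${\bf 1}$ & $[Q,0]$ & $0$\\ \hline
$\frac12$ & $\theta$ & $\frac12$ & ${\bf 3}$ & $[Q-\frac12,1]$ & $0$\\ \hline
$1$ & $a$ & $0$ & ${\bf 3}$ & $[Q+1,1]$ & $0$\\
 & $\theta^2$ & $1$ & $\bar{\bf 3}$ & $[Q-1,1]$ & $0$\\
 & $\theta^2$ & $0$ & ${\bf 6}$ & $[Q-1,2],\ [Q-1,0]$ & $\frac13,\ -\frac53$\\ \hline
$\frac32$ & $\chi$ & $\frac12$ & ${\bf 1}$ & $[Q+\frac32,0]$ & $0$\\
 & $a\theta$ & $\frac12$ & $\bar{\bf 3}$ & $[Q+\frac12,1]$ & $0$\\
 & $a\theta$ & $\frac12$ & ${\bf 6}$ & $[Q+\frac12,2],\ [Q+\frac12,0]$
 & $\frac13,\ -\frac53$\\
 & $\theta^3$ & $\frac32$ & ${\bf 1}$ & $[Q-\frac32,0]$ & $0$\\
 & $\theta^3$ & $\frac12$ & ${\bf 8}$ & $[Q-\frac32,2],\ [Q-\frac32,1]$
 & $\frac12,\ -\frac56$
\end{tabular}
\end{center}

We compare with the harmonic analysis of \cite{cddf}. There the masses in the
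representation $[l_1,l_2]$ are expressed through
$H_0=\frac{32}9\big(3l_1(l_1+3)+3l_2(l_2+1)-Q^2\big)$.

1) Vector multiplet II has $\Delta=-\frac32+\frac14\sqrt{H_0+36}$. Its lowest
component is our tower $f=0$. For $[Q+n,j]$ one finds
\[
\tfrac14(H_0+36)=(2R+2n+3)^2+\tfrac83j(j+1)-\tfrac43n(n+3).
\]
This agrees with (\ref{stiefel}) for $(k,k')=(n,0)$. Expanding one order further
shows that the error $O(R^{-2})$ in Theorem~\ref{main} cannot be improved in
general.

2) A preliminary analysis of two-forms in \cite{cddf} suggested further vector
multiplets, with $\Delta=\frac12+\frac14\sqrt{H_0+4}$. For $[Q+n,j]$ their vector
field has
\[
\omega^2=\tfrac14(H_0+4)=(2R+2n+3)^2+\tfrac83j(j+1)-\tfrac43(n^2+3n+6).
\]
This agrees with (\ref{stiefel}) for the summand $(n-1,2)$ of
$\Sym^nT\otimes{\bf 8}$ in the two-form row.

3) In \cite{ahn}, vector multiplet II is matched with operators made from a
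chiral primary, $m$ flavor currents and $n$ copies of a superfield $K_{SO(5)}$ in
the ${\bf 5}$. They lie in $[Q+m+n,m]$ at level $m+n$. Now $\Sym^{m+n}{\bf 3}$
contains spin $m$ once if $n$ is even, and not at all if $n$ is odd. So only even
$n$ occurs in this tower. The table shows that the operator with $(m,n)=(0,1)$
has no counterpart in any other tower either.

\section{Conclusion}

For every Sasaki--Einstein seven-manifold, the supergravity primaries with large
$R$ and bounded $\Delta-R$ are the holomorphic sections of the Fock bundle
(\ref{fock}). Their energies, and their number per chiral primary, tend to those
of the maximally supersymmetric pp-wave. This establishes the spectral content of
the enhancement proposed in \cite{ahn12,ahn}, without homogeneity or regularity.
At order $1/R$ the levels are split by the Weyl tensor, according to the single
formula (\ref{result}) for all spins. The splitting is absent only for quotients
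of the sphere. For $V_{5,2}$, equations (\ref{rep}) and (\ref{stiefel}) give
every level explicitly.

These are statements about the linearized spectrum. We have not constructed the
additional supercharges in the gauge theory. When $R$ grows with $N$,
interactions and membrane states must be included, and it would be interesting to
find the term that $\W$ induces in the BMN matrix model.

\end{document}
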